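# A short proof that a knot is determined by a cyclic unbranched covering of prime degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimmermann proved that, for every prime $p$, a knot in $S^3$ is determined by the $p$-fold cyclic covering of its exterior. We give a simpler proof by induction on companions, keeping track of one integer: the difference between the two lifted meridians. An intersection count replaces the equivariant analysis of the JSJ tree in the original proof. The argument treats all primes alike. It also shows that the covering determines the meridian and the handedness of a nontrivial knot, except for the torus knots $T(2,\pm p)$.

## 1. Introduction

Let $E(K)$ be the exterior of a knot $K\subset S^3$, and let $M_d(K)$ be its $d$-fold cyclic covering. Throughout, $p$ is a prime and we work in the smooth category.

**Theorem A** (Zimmermann [Z, Theorem 1]). *If $M_p(K)$ and $M_p(K')$ are homeomorphic, then some diffeomorphism of $S^3$ takes $K$ to $K'$.*

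### Previous proofs

Zimmermann's proof has two parts.

1. He treats the case in which the two deck groups commute. For this he passes to the branched covering, a mod $p$ homology sphere, and determines the fixed sets of $(\mathbb Z/p)^2$-actions on it using Smith theory and a result of Hartley.
2. He makes the deck groups commute. He studies their action on the JSJ tree, obtains commutativity over the fixed subtree, passes to a maximal subtree of commutativity, performs equivariant surgery along its frontier, and extends a conjugacy. Three of these steps adapt arguments of Boileau and Paoluzzi [BP], written for branched coverings of odd prime degree.

For hyperbolic knots, Theorem A also follows from later work of Boileau, Boyer, Cebanu and Walsh: distinct cyclically commensurable hyperbolic knots have different volumes [BBCW, Theorem 1.7]. I know of no proof for all knots other than Zimmermann's.

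### What is new

We prove a sharper statement, which is suited to induction.

Knots are oriented, with meridian $\mu$ and Seifert longitude $\lambda$. We write $K\cong K'$ for isotopy of oriented knots. This is equivalent to the existence of a diffeomorphism $E(K)\to E(K')$ taking $(\mu,\lambda)$ to $(\mu',\lambda')$.

For $d\in\{1,p\}$, the torus $\partial M_d(K)$ has a homology basis $(m,l)$ projecting to $(d\mu,\lambda)$. In any invariant flat metric, the deck group acts on this torus by translations through the multiples of $m/d$. A Seifert surface lifts, so $l$ generates the kernel of $H_1(\partial M_d(K))\to H_1(M_d(K))$. Hence every diffeomorphism $M_d(K)\to M_{d'}(K')$ sends $l$ to $\pm l'$.

Call such a diffeomorphism an *identification*, written $M_d(K)=M_{d'}(K')$, if it preserves orientation and sends $l$ to $l'$. Then
$$m'=m+kl$$
for an integer $k$, which we call the *twist*.

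**Theorem B.** *Let $K$ be nontrivial, and let $M_p(K)=M_p(K')$ be an identification with twist $k$. Then either*

* *$k=0$ and $K\cong K'$; or*
* *$|k|=1$, $p$ is odd, and $K,K'$ are the two mirror-image torus knots $T(2,\pm p)$.*

Theorem A follows. There is nothing to prove if both knots are trivial, and any diffeomorphism becomes an identification after mirroring and reversing $K'$ as necessary.

The proof of Theorem B examines only the outermost JSJ piece and leaves the rest to the induction. It uses no group action on the JSJ tree, no analysis of actions on homology spheres, no conjugation of actions on Seifert pieces, and no result of [BP]. The deep theorems that remain are all used in [Z] as well. One of them, the Gordon–Luecke theorem, is to be expected, since Theorem A implies that knots are determined by their exteriors.

Three ideas are retained from [Z]: deck groups commute on a hyperbolic cusp; commuting deck groups lead to a twisted unknot; and companions can be replaced by Dehn fillings. The last comes from [BP]. The new ingredients are the inductive statement, the use of identity (1) below, and a short duality argument in place of [Z, Lemma 1].

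## 2. Classical results used

**(F1) Gordon–Luecke [GL].** Nontrivial surgery on a nontrivial knot never gives $S^3$. Thus, for nontrivial $K$, an identification $E(K)=E(K')$ has twist $0$, and $K\cong K'$.

**(F2) The Smith conjecture [MB].** An orientation-preserving diffeomorphism of $S^3$ of order $p$ with a fixed point is conjugate to a rotation.

**(F3) Twisted unknots** ([M], [KMS]; stated in this form in [O, Theorem 2]). Let $A\cup B$ be a link of two unknots. If $A$ remains unknotted after $1/j$-surgery on $B$, with $j\neq0$, then $A\cup B$ is a trivial link, a Hopf link or a $(2,\pm4)$ torus link.

**(F4) Hyperbolic manifolds.** Here a *hyperbolic* manifold is compact and orientable with nonempty toral boundary, and its interior has a complete hyperbolic metric of finite volume.

* (a) A diffeomorphism between the interiors of hyperbolic manifolds is isotopic to an isometry (Mostow–Prasad rigidity and [W]).
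* (b) Filling some, but not all, boundary tori of a hyperbolic manifold gives a hyperbolic manifold, provided finitely many slopes on each torus are avoided [T].
* (c) Filling any set of boundary tori of a Seifert fibred manifold never gives a hyperbolic manifold [H].

**(F5) The outermost JSJ piece** (Schubert, Jaco–Shalen, Johannson, Thurston; see [B, §§2–4]). Let $K$ be nontrivial, and let $X$ be the JSJ piece of $E(K)$ containing $\partial E(K)$. The rest of $E(K)$ consists of the exteriors $E(J)$ of $r\ge0$ nontrivial knots $J$, the *companions*. The union of $X$ with the tubular neighbourhood of $K$ is the exterior of an $r$-component unlink, whose meridians are the $\lambda_J$ and whose longitudes are the $\mu_J$.

Orient each companion *positively*, meaning that $\mu_J=w\mu$ in $H_1(E(K))$ with $w\ge0$. This $w$ is its *winding number*. The piece $X$ is either hyperbolic or Seifert fibred over a hyperbolic orbifold. In the Seifert case:

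* If $r=0$, then $K$ is a torus knot $T(a,b)$, and $ab\mu+\lambda$ is a fibre.
* If $r=1$, then $w\ge2$, $K$ is the $(w,b)$-cable of $J$ for some $b$, and $b\mu_J+w\lambda_J$ is a fibre.
* If $r\ge2$, then $K$ is the connected sum of its companions, every $w$ is $1$, and $\mu$ and all $\mu_J$ are fibres.

## 3. Commuting deck groups

**Lemma.** *Let $G=C\times C'$, with $C\cong C'\cong\mathbb Z/p$, act on a compact connected oriented $3$-manifold $N$ whose boundary is a torus. Suppose that $G$ acts on $\partial N$ faithfully by translations, and that $C$ and $C'$ act freely on $N$ with knot exteriors as quotients. Then the points with nontrivial stabiliser form a link $F$ whose exterior in $N$ is Seifert fibred.*

*Proof.* Put $Q=N/G$ and write $\partial N=\mathbb R^2/\Lambda$. Then $G=\frac1p\Lambda/\Lambda$ and $H_1(\partial Q)=\frac1p\Lambda$.

If $G$ acted freely, the monodromy of $N\to Q$ would make the composite
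$$H_1(\partial Q;\mathbb F_p)\to H_1(Q;\mathbb F_p)\to G$$
an isomorphism. But the first map has a one-dimensional kernel, by Poincaré duality. So $F\ne\emptyset$.

Write $N/C=E(L)$, so that $N=M_p(L)$, and let $(m,l)$ be the corresponding basis of $\Lambda$. The group $G/C$ acts on $E(L)$ with fixed set $F/C$, and on $\partial E(L)$ it is generated by translation through $l/p$. The action therefore extends freely over the tubular neighbourhood of $L$. By (F2), the resulting action on $S^3$ is conjugate to a group of rotations.

Passing to the quotient, we find that filling $Q$ along $m/p$ gives $S^3$, and that $A=F/G$ is an unknot in this sphere. The core $B$ of the filling has nonzero linking number with $A$, because its preimage $L$ is connected.

The same argument for $C'$ gives a slope $m'/p$ whose filling is also $S^3$, with $A$ again unknotted. The two slopes differ, since $m/p$ generates $C$ and $m'/p$ generates $C'$. By (F1), $B$ is unknotted, so the second filling is $1/j$-surgery on $B$ with $j\neq0$.

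By (F3), $A\cup B$ is a Hopf link or a $(2,\pm4)$ torus link. Its exterior is Seifert fibred and is finitely covered by the exterior of $F$ in $N$. ∎

## 4. Proof of Theorem B

We use induction on the number of JSJ pieces of $E(K)$. The argument includes the base case, in which there are no companions.

Write $M=M_p(K)=M_p(K')$, with deck groups $C$ and $C'$. Since $\partial M$ is incompressible, $K'$ is nontrivial too. Let $X,X'$ be the outermost pieces of the two exteriors.

Both JSJ decompositions lift to the JSJ decomposition of $M$. Indeed, the lifted Seifert pieces have hyperbolic base orbifolds, hence unique fibrations, and the fibres of adjacent pieces still do not match. After an isotopy, $X$ and $X'$ therefore have the same preimage $Y$. It is connected because $X$ contains a meridian of $K$.

### Step 1. Comparing the companions

Let $J$ be a companion of $K$ with winding number $w$. The preimage of $E(J)$ in $M$ is one copy of $M_p(J)$ if $p\nmid w$, and $p$ copies of $E(J)$ if $p\mid w$. The same holds for $K'$.

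Thus each component $T\ne\partial M$ of $\partial Y$ cuts off a manifold
$$W_T=M_{d_T}(J)=M_{d'_T}(J'),\qquad d_T,d'_T\in\{1,p\},$$
where $J$ and $J'$ are companions of $K$ and $K'$. We orient $J$ positively, and we orient $J'$, depending on $T$, so that this is an identification. On $T$ we write $m'_T=m_T+k_Tl_T$.

For any companions $J$ of $K$ and $J'$ of $K'$, with winding numbers $w$ and $w'$, we claim that
$$ww'k=\sum_T\pm k_T, \tag{1}$$
where $T$ runs over the tori that cover both $\partial E(J)$ and $\partial E(J')$.

By (F5), $\mu_J$ bounds a disc in the union of $X$ and the neighbourhood of $K$. Intersect this disc with $X$ and take the preimage $S\subset Y$. The boundary of $S$ consists of one curve $m_T$ on each $T$ over $\partial E(J)$, together with curves of total class $-wm$ on $\partial M$. Construct $S'$ from $J'$ in the same way. The boundaries of two properly embedded oriented surfaces in $Y$ have algebraic intersection number zero, and the equation $\partial S\cdot\partial S'=0$ is (1).

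Next we show that **$d_T=d'_T$ for every $T$**. Otherwise, by symmetry, suppose that $d_T=p$ and $d'_T=1$. Then $T$ is the only torus over $\partial E(J)$, and $p\mid w'$. So (1) gives $p\mid k_T$, and translation of $T$ through $m_T/p$ equals translation through $m'_T/p$. Thus $C$ acts freely on $W_T=E(J')$ and rotates each boundary meridian within itself. This action extends to $S^3$ with the nontrivial knot $J'$ as its fixed set, contradicting (F2).

In particular, $K$ and $K'$ have the same number $r=\sum_T d_T/p$ of companions. Now apply (F1) to $W_T$ if $d_T=1$, and the induction hypothesis if $d_T=p$. This gives:
$$|k_T|\le1;\qquad k_T=0\ \text{ if } d_T=1;\qquad J\cong J'\ \text{ if } k_T=0. \tag{2}$$

### Step 2. The piece $Y$ is Seifert fibred

Then $X$ and $X'$ are Seifert fibred, and their fibrations lift to the same fibration of $Y$, up to isotopy.

**Suppose $r\ge1$.** We first show that $k$ and all $k_T$ vanish.

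* If $r\ge2$, the classes $m,m',m_T,m'_T$ are all fibres, so the twists vanish.
* If $r=1$, the sum in (1) runs over all $T$. By (2), either all its terms are zero, or it has a single term, of absolute value at most $1$. Since $ww'\ge4$, we get $k=0$ and then $k_T=0$.

For each companion $J$, the surface $S$ now gives $\sum m'_T=wm'$ in $H_1(M)$, where the sum is over the tori above $\partial E(J)$ and $w>0$. Projecting to $H_1(E(K'))$ shows that, for at least one of these tori, the corresponding $J'$ is positively oriented. By (2), $K$ and $K'$ therefore have the same positively oriented companions, counted with multiplicity.

If $r\ge2$, both knots are the connected sum of these companions. If $r=1$, they are the $(w,b)$- and $(w',b')$-cables of the same knot. The fibre on $T$ is then parallel to both $b\,m_T+wd_T\,l_T$ and $b'm_T+w'd_T\,l_T$, so $b/w=b'/w'$. In both cases $K\cong K'$.

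**Suppose $r=0$.** Then $K=T(a,b)$, with $|a|,|b|\ge2$ coprime, and $K'$ is also a torus knot. The exceptional fibres of $E(K)$ have orders $|a|$ and $|b|$, and they link $K$ respectively $|b|$ and $|a|$ times. So the exceptional fibres of $M$ have the following orders:

* $|a|$ and $|b|$, if $p\nmid ab$;
* $|a|$ repeated $p$ times, and $|b|/p$ (omitted if equal to $1$), if $p$ divides one of $a,b$, say $b$.

The list has a repeated entry exactly in the second case, and in both cases it determines $\{|a|,|b|\}$. As torus knots are invertible, $K'\cong T(a,\varepsilon b)$ with $\varepsilon=\pm1$.

The fibre on $\partial M$ is parallel to both $ab\,m+p\,l$ and $\varepsilon ab\,m'+p\,l$. Hence
$$abk=(1-\varepsilon)p.$$
If $\varepsilon=1$, then $k=0$ and $K\cong K'$. If $\varepsilon=-1$, then $abk=2p$, so $\{|a|,|b|\}=\{2,p\}$ and $|k|=1$. This is the second alternative of the theorem.

### Step 3. The piece $Y$ is hyperbolic

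By (F4a), after an isotopy the metrics lifted from $X$ and $X'$ agree. We regard $Y$ as the complete manifold truncated along cusp tori of one small common area. Both $C$ and $C'$ then act on $Y$ by isometries, and on $\partial M$ by translations. An isometry of $Y$ is determined by its restriction to $\partial M$, so the two actions on $Y$ commute.

**We claim that $C=C'$ on $Y$.** Suppose not. Then they generate a group $G=C\times C'$, which acts faithfully on $\partial M$. Fix an integer $n$, and form $N$ by filling each torus $T\neq\partial M$ of $\partial Y$ along the slope
$$l_T+n\,m_T\quad\text{if } d_T=1,\qquad\qquad l_T\quad\text{if } d_T=p.$$

By Step 1, this system of slopes is the same whether we define it from $K$ or from $K'$. It is therefore $G$-invariant, and the action extends radially over the filling solid tori.

The group $C$ freely permutes the solid tori with $d_T=1$. It acts freely on each of the others, because $m_T\cdot l_T=\pm1$. So $C$ acts freely on $N$, and $N/C$ is $X$ filled along slopes $\lambda_J+n\mu_J$ or $\lambda_J$. These are $1/n$-surgeries or trivial surgeries on the unlink of (F5), so $N/C$ is the exterior of a knot in $S^3$. The same holds for $C'$. By the Lemma, the points of $N$ with nontrivial stabiliser form a link $F$ with Seifert fibred exterior.

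If $d_T=p$, then both $C$ and $C'$ preserve $T$, and $G$ acts by rotations on the core of its solid torus. As $G$ is not cyclic, some nontrivial element fixes this core pointwise. So the core is a component of $F$.

Let $Z$ be the exterior in $N$ of all the cores with $d_T=p$. It is obtained from the exterior of $F$ by filling in the remaining components of $F$, if there are any. By (F4c), $Z$ is not hyperbolic. But $Z$ is also $Y$ filled along the slopes $l_T+nm_T$ with $d_T=1$, so it is hyperbolic for large $n$ by (F4b). This contradiction proves the claim.

We thus obtain a diffeomorphism
$$g\colon X=Y/C\longrightarrow Y/C'=X'.$$
If $d_T=p$, the translations through $m_T/p$ and $m'_T/p$ generate the same group, so $p\mid k_T$. Together with (2), this gives $k_T=0$ for every $T$.

Hence $g$ takes each pair $(\mu_J,\lambda_J)$ to a pair $(\mu_{J'},\lambda_{J'})$ with $J\cong J'$. A diffeomorphism of tori is determined up to isotopy by its action on homology, so $g$ extends over every $E(J)$. The result is an identification $E(K)=E(K')$. By (F1), it takes $\mu$ to $\mu'$. Therefore $k=0$ and $K\cong K'$, which completes the induction. ∎

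**Remark.** The second alternative of Theorem B occurs for every odd $p$. The exterior of $T(2,p)$ fibres with monodromy of order $2p$. Its $p$-fold covering is therefore the mapping torus of an involution, and reflecting the circle direction gives an orientation-reversing diffeomorphism of it. This yields an identification $M_p(T(2,p))=M_p(T(2,-p))$, although the two knots are not isotopic.

## References

[B] R. Budney, *JSJ-decompositions of knot and link complements in $S^3$*, Enseign. Math. (2) 52 (2006), 319–359; arXiv:math/0506523.

[BBCW] M. Boileau, S. Boyer, R. Cebanu, G. S. Walsh, *Knot commensurability and the Berge conjecture*, Geom. Topol. 16 (2012), 625–664; arXiv:1008.1034.

[BP] M. Boileau, L. Paoluzzi, *On cyclic branched coverings of prime knots*, J. Topol. 1 (2008), 557–583; arXiv:math/0702783.

[GL] C. McA. Gordon, J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989), 371–415.

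[H] W. Heil, *Elementary surgery on Seifert fiber spaces*, Yokohama Math. J. 22 (1974), 135–139.

[KMS] M. Kouno, K. Motegi, T. Shibuya, *Twisting and knot types*, J. Math. Soc. Japan 44 (1992), 199–216.

[M] Y. Mathieu, *Unknotting, knotting by twists on disks and property (P) for knots in $S^3$*, in Knots 90 (Osaka, 1990), de Gruyter, 1992, 93–102.

[MB] J. W. Morgan, H. Bass (eds.), *The Smith Conjecture*, Academic Press, 1984.

[O] M. Ozawa, *Impossibility of obtaining split links from split links via twistings*, arXiv:math/0104218.

[T] W. P. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–81, Chapter 5.

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.

[Z] B. P. Zimmermann, *On the determination of knots by their cyclic unbranched coverings*, arXiv:math/0703268.
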